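Claude

*Autonomous unpublished manuscript*

*Dynamical systems / Ordinary differential equations*

# A short proof of the meromorphic non-integrability of the planar three-body problem

**Abstract.** We give an elementary proof of a theorem of Tsygvintsev: for all positive masses, the planar three-body problem has no pair of additional independent meromorphic first integrals near the parabolic Lagrange solution. All computations are short and are done by hand. Neither Ziglin's lemma nor differential Galois theory is used.

## 1. Introduction and results

Let three points $P_1,P_2,P_3$ of masses $m_1,m_2,m_3>0$ move in a plane under Newtonian attraction. Fix the centre of mass and the angular momentum $k$, and choose moving axes in which $P_3=(0,0)$, $P_1=(q_1,0)$ and $P_2=(q_2,q_3)$. Whittaker's reduction [17] gives

$$\dot q_j=\frac{\partial H}{\partial p_j},\qquad \dot p_j=-\frac{\partial H}{\partial q_j}\qquad(j=1,2,3),\tag{1.1}$$

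$$H=\frac{M_1}{2}\Big(p_1^2+\frac{P^2}{q_1^2}\Big)+\frac{M_2}{2}(p_2^2+p_3^2)+\frac1{m_3}\Big(p_1p_2-\frac{p_3P}{q_1}\Big)-\frac{m_1m_3}{r_1}-\frac{m_2m_3}{r_2}-\frac{m_1m_2}{r_3}.$$

Here $M_j=m_j^{-1}+m_3^{-1}$ and $P=p_3q_2-p_2q_3-k$. The variable $p_1$ is the momentum of $P_1$ along the first axis, and $(p_2,p_3)$ is the momentum of $P_2$. The complex phase space is the manifold of points $(q,p,r)\in\mathbb C^9$ such that

$$r_1=q_1,\qquad r_2^2=q_2^2+q_3^2,\qquad r_3^2=(q_1-q_2)^2+q_3^2,\qquad r_1r_2r_3\neq0 .$$

In Lagrange's solutions the triangle stays equilateral. For $k\ne0$ and zero energy, the bodies move on parabolas. We denote the corresponding complex phase curve by $\Gamma$. As in [15], we assume $k\neq0$ throughout, since otherwise the parabolas degenerate into lines.

**THEOREM 1.1** (Tsygvintsev [14, 15]). *On no connected neighbourhood of $\Gamma$ does (1.1) have two first integrals $F_1,F_2$, meromorphic in $q,p,r$, such that $H,F_1,F_2$ are functionally independent.*

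The integrals are not assumed to be in involution.

**COROLLARY 1.2.** *System (1.1) is not completely integrable by meromorphic functions near $\Gamma$.*

The classical results of Bruns and Poincaré concern algebraic integrals and integrals analytic in a small mass. Theorem 1.1 was announced in [14] and proved in [15]. That proof uses a Fuchsian system whose matrices are written out with computer algebra, Ziglin's lemma [18], and a case analysis of a matrix with sixteen unknown entries. The same system is used in [16] to exclude even one additional integral, apart from three values of a mass parameter. Boucher [1] and Boucher and Weil [2] excluded complete integrability by the Morales–Ramis theorem.

Other proofs use differential Galois theory along homothetic solutions [10, 11, 13] or collinear homographic solutions [12]. Some are short once that theory is granted, but they do not apply to integrals defined only near $\Gamma$.

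We keep Tsygvintsev's idea of comparing two unipotent monodromies with their product, and of using the commutator of their logarithms. There are three simplifications.

- In suitable coordinates the variational equations are the two lines (2.5), and the required properties of their monodromy follow from one recurrence.
- Ziglin's lemma is replaced by a direct argument with formal logarithms (Lemma 4.1).
- The case analysis is replaced by the choice of one vector (Lemma 4.2).

Several ingredients are classical: the form (2.1) of Newton's equations [3], the resolution of a triangle by cube roots of unity, the dependence of the linearized problem on a single mass parameter [6, 8], and the formal logarithm of a unipotent germ [9]. For nonlinear holonomy in questions of integrability, see [5, 18].

## 2. The normal variational equations along $\Gamma$

Let $z_j\in\mathbb C$ be the position of $P_j$ in fixed axes. Put

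$$d_1=z_3-z_2,\quad d_2=z_1-z_3,\quad d_3=z_2-z_1,\quad f_j=d_j/|d_j|^3,\quad m=m_1+m_2+m_3 .$$

Newton's equations are $\ddot z_1=m_2f_3-m_3f_2$ and its cyclic permutations. Hence

$$\ddot d_j=-mf_j+m_j(f_1+f_2+f_3).\tag{2.1}$$

Let $\omega=e^{2\pi i/3}$. Since $\sum d_j=0$, near the positively oriented equilateral triangles we can write

$$d_j=\zeta\,(\omega^j+\omega^{-j}U),\qquad\text{where}\quad \zeta=\tfrac13\sum\omega^{-j}d_j,\quad \zeta U=\tfrac13\sum\omega^{j}d_j .$$

Put $V=\bar U$ and $\rho=|\zeta|$, and let $O_n$ denote terms of order at least $n$ in $(U,V)$. Then

$$f_j=\frac{\zeta\omega^j}{\rho^3}(1+\omega^jU)^{-1/2}(1+\omega^{-j}V)^{-3/2}=\frac{\zeta}{\rho^3}\Big(\omega^j-\tfrac12\omega^{-j}U-\tfrac32V\Big)+O_2 .$$

Substitution in (2.1) gives

$$\ddot\zeta=-\frac{m\zeta}{\rho^3}+O_1,\qquad \frac{d^2}{dt^2}(\zeta U)=\frac{m\zeta}{2\rho^3}(U+3\kappa V)+O_2,\qquad \kappa=-\frac1m\sum m_j\omega^j .\tag{2.2}$$

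The masses are positive, so the strict triangle inequality gives $|\kappa|<1$. From (2.2) we obtain

$$\ddot U+2\frac{\dot\zeta}{\zeta}\dot U=\frac{3m}{2\rho^3}(U+\kappa V)+O_2,\tag{2.3}$$

together with the conjugate equation for $V$.

The Lagrange solutions are the Kepler motions of $\zeta$ with $U=V=0$. The parabolic one is

$$\zeta=c(1+s)^2,\qquad\bar\zeta=c(1-s)^2,\qquad\rho=c(1-s^2),\qquad \frac{ds}{dt}=\frac{ia}{\rho}.\tag{2.4}$$

The real constants $a,c$ satisfy $2ca^2=m$ and are determined by $k$. The real motion corresponds to $s\in i\mathbb R$.

On this solution $q=\rho\,(1,\frac12,\frac{\sqrt3}2)$ and $r_j=\rho$. The $p_j$ are constant linear combinations of $\rho\dot\zeta/\zeta=2ia/(1+s)$ and its conjugate $-2ia/(1-s)$. Thus $\Gamma$ is parametrized by $s\in\mathbb C\setminus\{1,-1\}$.

The variable $U$ is a Möbius function of $(q_2+iq_3)/q_1=-(1+\omega U)/(\omega+U)$. Likewise $V$ is a Möbius function of $(q_2-iq_3)/q_1$. Therefore

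$$w=(U,V,\dot U,\dot V)$$

is a holomorphic function on the reduced phase space near $\Gamma$, and it vanishes on $\Gamma$. We linearize (2.3) along (2.4), keep the letters $U,V$ for the variations, and write $'=d/ds$. Using

$$\frac{d^2}{dt^2}=-\frac{a^2}{\rho^2}\Big(\frac{d^2}{ds^2}+\frac{2s}{1-s^2}\frac d{ds}\Big),\qquad \frac{\zeta'}{\zeta}=\frac2{1+s},\qquad\frac{\bar\zeta'}{\bar\zeta}=-\frac2{1-s},$$

we find the *normal variational equations*

$$\begin{aligned}(s^2-1)U''+(2s-4)U'&=3(U+\kappa V),\\ (s^2-1)V''+(2s+4)V'&=3(V+\bar\kappa U).\end{aligned}\tag{2.5}$$

By linearity and analytic continuation, they hold for complex variations along all of $\Gamma$. From now on $U$ and $V$ are independent complex unknowns.

Choose a real point $x_0\in\Gamma$ at which $\dot q_1\ne0$. Let $\Sigma$ be the local transversal $q_1=\text{const}$ through $x_0$. The functions $q_1,U,V$ are local configuration coordinates, and the part of $H$ quadratic in $p$ is positive definite at $x_0$. Hence $(\dot q_1,w)$ are coordinates on $\Sigma$.

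Where $w=0$, the energy is $\frac12J\dot q_1^2$ plus a function of $q_1$, with $J>0$ the moment of inertia of the equilateral triangle of side 1. So $\partial H/\partial\dot q_1\neq0$ at $x_0$, and $(H,w)$ are also coordinates on $\Sigma$, centred at $x_0$.

Following the nearby complex trajectories along a loop in $\Gamma$ based at $x_0$ defines a germ $g:(\Sigma,x_0)\to(\Sigma,x_0)$, the *holonomy* of the loop. It preserves $H$, and $w$ vanishes along $\Gamma$. In the coordinates $(H,w)$ we therefore have

$$dg(x_0)=\operatorname{diag}(1,T),\tag{2.6}$$

where $T$ is the monodromy of (2.5) along the loop. Like every Poincaré map of a Hamiltonian system, $g$ preserves the symplectic form induced on $\Sigma\cap\{H=0\}$. Hence $T$ preserves a nondegenerate skew form $\Omega$ on $\mathbb C^4$.

## 3. The monodromy group of equations (2.5)

We use three textbook facts [4, Ch. 4] about a system $dY/d\tau=(R/\tau+\text{holomorphic})\,Y$ near $\tau=0$.

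1. The eigenvalues of its local monodromy are the numbers $e^{2\pi i\lambda}$, where $\lambda$ is an eigenvalue of $R$.
2. Its single-valued solutions are meromorphic at $0$.
3. Its formal power series solutions converge.

Let $T_+$ and $T_-$ be the monodromies of (2.5) along simple loops around $s=1$ and $s=-1$, chosen so that $T_+T_-$ is the monodromy along a large circle. The next lemma is the part of [14, Lemme 3.1] that we need, with a direct proof.

**LEMMA 3.1.**

*a) $T_\pm=I+N_\pm$, where $N_\pm^2=0$ and $\operatorname{rank}N_\pm=2$.*

*b) $T_+T_-$ has an eigenvalue different from $1$.*

*Proof.* a) The substitution $s\to-s$, $U\leftrightarrow V$, $\kappa\leftrightarrow\bar\kappa$ preserves (2.5), so it suffices to treat $s=1$. In the unknowns $(U,V,U',V')$ the system has a simple pole there. The residue is triangular with diagonal $(0,0,1,-3)$. Hence $T_+$ is unipotent, and we put $N_+=\log T_+$.

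The kernel of $N_+$ is the space of solutions that are single-valued near $s=1$. Such a solution has the form $U=\sum u_n(s-1)^n$, $V=\sum v_n(s-1)^n$, with finitely many negative powers. Equations (2.5) become

$$2(n+1)(n-1)\,u_{n+1}=(3-n-n^2)\,u_n+3\kappa\, v_n,\tag{$A_n$}$$

$$2(n+1)(n+3)\,v_{n+1}=(3-n-n^2)\,v_n+3\bar\kappa\, u_n.\tag{$B_n$}$$

By induction, $u_n=0$ for $n\le-2$ and $v_n=0$ for $n\le-3$. Since $|\kappa|\ne1$, equations $(A_{-1})$ and $(B_{-1})$ force $u_{-1}=v_{-1}=0$. Then $(B_{-2})$ gives $v_{-2}=0$. So there are no negative powers.

Next, $(A_0)$, $(B_0)$ and $(A_1)$ read

$$u_1=-\tfrac32(u_0+\kappa v_0),\qquad v_1=\tfrac12(v_0+\bar\kappa u_0),\qquad u_1+3\kappa v_1=0 .$$

Given the first two, the third says $(1-|\kappa|^2)u_0=0$, that is, $u_0=0$. The coefficients $v_0$ and $u_2$ are free, and they determine all the others. The resulting series converge, so $\dim\ker N_+=2$ and $\operatorname{rank}N_+=2$.

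Since $T_+$ preserves $\Omega$, we have $\Omega(N_+x,y)=-\Omega(x,N_+y)$. The form $\Omega(N_+^2x,y)$ is therefore skew, so $N_+^2$ has even rank. Nilpotency gives $\operatorname{rank}N_+^2<\operatorname{rank}N_+=2$. Thus $N_+^2=0$ and $T_+=I+N_+$.

b) In the unknowns $(U,V,sU',sV')$ the system has a simple pole at $s=\infty$. Its exponents there are those of the Euler system

$$s^2U''+2sU'=3(U+\kappa V),\qquad s^2V''+2sV'=3(V+\bar\kappa U).$$

This system has a solution proportional to $s^\nu$ whenever $\nu(\nu+1)=3(1\pm|\kappa|)$. With the plus sign, the right-hand side lies in $[3,6)$, so there is a root $\nu$ with $1<\nu<2$. Then $e^{2\pi i\nu}\neq1$ is an eigenvalue of $T_+T_-$. $\square$

## 4. Proof of Theorem 1.1

**LEMMA 4.1.** *Let $g_+,g_-$ be biholomorphic germs of $(\mathbb C^n,0)$ with linear parts $e^{A},e^{B}$, where $A$ and $B$ are nilpotent. Suppose that they have $n-2$ functionally independent meromorphic germs as common invariants. Then $Ax$, $Bx$ and $[A,B]x$ are linearly dependent for every $x\in\mathbb C^n$.*

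*Proof.* Let $\mathfrak m$ be the maximal ideal of $\mathbb C[[x]]$. The automorphism $G:\varphi\mapsto\varphi\circ g_+$ is unipotent on $\mathfrak m/\mathfrak m^2$, hence on each algebra $\mathbb C[[x]]/\mathfrak m^j$. So

$$D_+=\log G=\sum_{l\ge1}\frac{(-1)^{l-1}}{l}(G-1)^l$$

is well defined, the sum being finite modulo each $\mathfrak m^j$. In each quotient, the identity $e^{tD_+}(\varphi\psi)=e^{tD_+}\varphi\cdot e^{tD_+}\psi$ is polynomial in $t$ and holds for all integers $t$. It therefore holds for all $t$. Differentiating at $t=0$ shows that $D_+$ is a derivation. Thus $D_+$ is a formal vector field, with linear part $Ax$.

Let $F=\varphi/\psi$ be invariant under $g_+$. The relation $\psi\,L\varphi=\varphi\,L\psi$ holds when $L$ is any power of $G$. It is linear in $L$, so it also holds for $L=D_+$. This means that $D_+F=0$.

Define $D_-$ from $g_-$ in the same way. The three fields $D_+$, $D_-$ and $[D_+,D_-]$ annihilate $n-2$ functions whose differentials are linearly independent over the fraction field of $\mathbb C[[x]]$. Hence $D_+\wedge D_-\wedge[D_+,D_-]=0$. The cubic part of this identity is $Ax\wedge Bx\wedge[A,B]x=0$. $\square$

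**LEMMA 4.2.** *Let $A,B$ be $4\times4$ matrices with $A^2=B^2=0$ and $\operatorname{rank}A=2$. Suppose that $(I+A)(I+B)$ has an eigenvalue $\lambda\ne1$. Then $Ax$, $Bx$ and $[A,B]x$ are linearly independent for some $x$.*

*Proof.* The product is invertible, so $\lambda\ne0$. An eigenvector $\xi$ satisfies $(I+B)\xi=\lambda(I-A)\xi$, that is,

$$\lambda A\xi+B\xi=(\lambda-1)\xi .\tag{4.1}$$

Put $v=A\xi$. If $v=0$, then $\lambda-1\neq 0$ is an eigenvalue of $B$, which is impossible. Applying $B$ and $A$ to (4.1) gives $\lambda Bv=(\lambda-1)B\xi$ and $AB\xi=(\lambda-1)v$. Hence

$$Av=0,\qquad ABv=\mu v\neq0,\qquad \mu=(\lambda-1)^2/\lambda .$$

It follows that $v$ and $Bv$ span a plane $\Pi$. The plane $\operatorname{im}A=\ker A$ does not contain $Bv$, so it differs from $\Pi$. Choose $y$ with $Ay\notin\Pi$, and put $x=v+\varepsilon y$. Then

$$Ax\wedge Bx\wedge[A,B]x=\varepsilon\mu\;Ay\wedge Bv\wedge v+O(\varepsilon^2),$$

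which is nonzero for small $\varepsilon\ne0$. $\square$

*Proof of Theorem 1.1.* Suppose that $F_1$ and $F_2$ exist. The neighbourhood is connected, so the germs of $H,F_1,F_2$ at $x_0$ are functionally independent. In a flow box around $x_0$ these functions do not depend on the time coordinate. They therefore restrict to three independent meromorphic germs on the five-dimensional transversal $\Sigma$. Being constant along trajectories, they are invariant under the holonomies $g_\pm$ of the two loops of Section 3.

By (2.6) and Lemma 3.1 a), the linear parts of $g_\pm$ are the exponentials of the nilpotent matrices $\operatorname{diag}(0,N_\pm)$. Lemma 4.1 with $n=5$ shows that $N_+w$, $N_-w$ and $[N_+,N_-]w$ are linearly dependent for every $w\in\mathbb C^4$. By Lemmas 3.1 and 4.2, they are independent for some $w$. This contradiction proves the theorem. $\square$

Complete integrability would provide two such integrals, so Corollary 1.2 follows.
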